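\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A variational proof of entropy-information inequalities]{A variational proof of entropy-information inequalities for continuous-time Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weber proved that for a reversible Markov chain on a countable space, the curvature-dimension condition $CD_\Upsilon(\kappa,F)$ with $\kappa>0$ bounds the entropy in terms of the Fisher information. We give a short and self-contained proof that does not involve the Markov semigroup. We maximize the deficit in the inequality among densities with fixed upper and lower bounds, and we see by moving mass between two points that the maximizer is constant. The argument applies to every convex dimension term $F$. It gives an explicit concave bound, which agrees with Weber's for power-type $F$ and improves on it otherwise.
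\end{abstract}

\maketitle

\section{Introduction}

\subsection{Curvature, dimension and entropy}
For a diffusion operator with reversible probability measure $\mu$, the condition $CD(\kappa,n)$ of Bakry and \'Emery \cite{BaEm}, with $\kappa>0$, leads to the inequality
\begin{equation}\label{eq:log}
\Ent(f)\leq \frac n2\log\Big(1+\frac{\cI(f)}{\kappa n}\Big)
\end{equation}
between the entropy and the Fisher information of a probability density $f$, see \cite[Chapter 6]{BGL}. The usual proof differentiates the entropy twice along the semigroup. It relies on the chain rule, which Markov chains do not satisfy.

\subsection{Existing approaches in the discrete setting}
Building on work of Dier, Kassmann and Zacher \cite{DKZ}, Weber and Zacher \cite{WZ} introduced the condition $CD_\Upsilon(\kappa,\infty)$, under which the semigroup argument can be carried out for Markov chains. Weber \cite{We} added a dimension term $F$ and proved a family of inequalities that contains \eqref{eq:log}. His proof starts from the formulas for the first two derivatives of the entropy along the semigroup, which for infinite state spaces and unbounded rates are taken from \cite{WZ}. It then integrates a differential inequality by means of an auxiliary monotone quantity, and concludes with the ergodic theorem and a truncation lemma from \cite{WZ}.

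We follow another classical route, that of extremal functions. For logarithmic Sobolev inequalities it goes back to Rothaus \cite{Ro1,Ro2}, and its relation to the semigroup method is discussed by Dolbeault \cite{Do}. On finite state spaces, Bobkov and Tetali \cite[Theorem 6.5]{BoTe} derived the Euler--Lagrange equation of the modified logarithmic Sobolev inequality. Extremal functions have been used together with discrete curvature bounds by M\"unch \cite{Mu} and by Salez and Youssef \cite{SaYo}.

On an infinite state space, extremal functions need not exist. Our observation is that one can enforce their existence, at no cost, by imposing bounds $a\leq f\leq b$. These bounds never prevent us from moving a little mass from a larger value of $f$ to a smaller one, and the proof needs no other variation.

\subsection{Setting and main results}
Let $X$ be a finite or countably infinite set. We are given irreducible transition rates $k(x,y)\geq0$, $x\neq y$, and a probability measure $\mu$ on $X$ with weights $\pi(x)>0$ such that
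\[
c(x,y):=\pi(x)k(x,y)
\]
is symmetric. Since only differences occur below, we may put $k(x,x)=0$. The generator and the Dirichlet form are
\begin{align*}
Lg(x)&=\sum_{y\in X}k(x,y)\big(g(y)-g(x)\big),\\
\cE(v,g)&=\frac12\sum_{x,y\in X}c(x,y)\big(v(y)-v(x)\big)\big(g(y)-g(x)\big).
\end{align*}
Let $M_1(x)=\sum_y k(x,y)$ and $M_2(x)=\sum_y k(x,y)M_1(y)$. As in \cite[Theorem 3.3]{We}, we assume that $M_1\in\ell^2(\mu)$. By the symmetry of $c$, this gives
\begin{equation}\label{eq:summable}
\sum_{x,y\in X}c(x,y)\big(1+M_1(x)+M_1(y)\big)=\int_X\big(M_1+2M_1^2\big)\dd\mu<\infty .
\end{equation}
In particular, the further hypothesis $M_2\in\ell^1(\mu)$ of \cite{We} holds automatically.

We write $\mathcal P_*(X)$ for the set of strictly positive probability densities with respect to $\mu$. For $f\in\mathcal P_*(X)$, the entropy and the Fisher information are
\[
\Ent(f)=\int_X f\log f\dd\mu,\qquad \cI(f)=\cE(f,\log f),
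\]
both with values in $[0,\infty]$. By irreducibility, $\cI(f)=0$ holds only for $f\equiv1$.

Our main result, Theorem \ref{thm:main}, states that $CD_\Upsilon(\kappa,F)$ with $\kappa>0$ and convex $F$ implies
\begin{equation}\label{eq:Phi}
\Ent(f)\leq\Phi\big(\cI(f)\big),\qquad\text{where}\quad \Phi(r)=\frac12\int_0^r\frac{\mathrm{d}s}{\kappa+F(s)/s}.
\end{equation}
Weber's main theorem \cite[Theorem 3.3]{We} follows in full by a change of variables, see Corollary \ref{cor:Weber}. The proofs use nothing beyond one-variable calculus, Jensen's inequality and the standard convergence theorems for series.

Section \ref{sec:CD} recalls the $CD_\Upsilon$ condition and integrates it against a density. Section \ref{sec:EI} contains the variational argument and the deduction of Weber's theorem.

\section{The $CD_\Upsilon$ condition and its integrated form}\label{sec:CD}
Let $\Upsilon(r)=e^r-1-r$. For bounded $u:X\to\R$, the operators of \cite{WZ} are
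\begin{align*}
\Psi_\Upsilon(u)(x)&=\sum_{y\in X}k(x,y)\Upsilon\big(u(y)-u(x)\big),\\
B_{\Upsilon'}(u,g)(x)&=\sum_{y\in X}k(x,y)\Upsilon'\big(u(y)-u(x)\big)\big(g(y)-g(x)\big),\\
\Psi_{2,\Upsilon}(u)&=\tfrac12\big(L\Psi_\Upsilon(u)-B_{\Upsilon'}(u,Lu)\big).
\end{align*}

Throughout, $F:[0,\infty)\to[0,\infty)$ is convex with $F(0)=0$. Then $F$ is continuous, $F(r)/r$ is non-decreasing, and $F_0(r):=F(\max\{r,0\})$ is convex on $\R$. In \cite{We} the function $F$ is also required to be a \emph{$CD$-function}, meaning that $F(r)/r$ increases strictly and $1/F$ is integrable at $\infty$. Theorem \ref{thm:main} does not need this.

\begin{defi}[\cite{We}]
The generator $L$ satisfies $CD_\Upsilon(\kappa,F)$ if, for every bounded $u:X\to\R$,
\begin{equation}\label{eq:CD}
\Psi_{2,\Upsilon}(u)\geq\kappa\Psi_\Upsilon(u)+F_0(-Lu)\quad\text{on }X.
\end{equation}
\end{defi}

The condition enters only through the next lemma. It isolates the algebra behind \cite[Theorem 3.4]{WZ} and the use of Jensen's inequality in \cite{We}, for one fixed function $f$.

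\begin{lemma}\label{lem:integrated}
Assume $CD_\Upsilon(\kappa,F)$. Let $f\in\mathcal P_*(X)$ be such that $u=\log f$ is bounded, and put $w=Lu+Lf/f$. Then
\[
-\cE(f,w)\geq 2\kappa\,\cI(f)+2F\big(\cI(f)\big).
\]
\end{lemma}

\begin{proof}
If $v$ is bounded and $|g|\leq C(1+M_1)$, then the symmetry of $c$ yields
\[
\int_X v\,Lg\dd\mu=-\cE(v,g),
\]
all sums being absolutely convergent by \eqref{eq:summable}. The functions $f$, $u$, $Lu$, $\Psi_\Upsilon(u)$ and $w$ all obey such a bound. Since $e^{u(y)-u(x)}=f(y)/f(x)$, we have
\[
\Psi_\Upsilon(u)=\frac{Lf}{f}-Lu\qquad\text{and}\qquad f(x)\Upsilon'\big(u(y)-u(x)\big)=f(y)-f(x).
\]
Therefore
\begin{align*}
2\int_X f\,\Psi_{2,\Upsilon}(u)\dd\mu&=-\cE\big(f,\Psi_\Upsilon(u)\big)-2\cE(f,Lu)=-\cE(f,w),\\
\int_X f\,\Psi_\Upsilon(u)\dd\mu&=\int_X f\,(-Lu)\dd\mu=\cI(f).
\end{align*}
Now integrate \eqref{eq:CD} against the probability measure $f\mu$ and apply Jensen's inequality to $F_0$.
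\end{proof}

\section{Entropy-information inequalities}\label{sec:EI}
Let $\kappa>0$. The function $\Phi$ in \eqref{eq:Phi} is continuous, strictly increasing and concave on $[0,\infty)$. It is $C^1$ on $(0,\infty)$, where
\begin{equation}\label{eq:ODE}
2\Phi'(r)\big(\kappa r+F(r)\big)=r .
\end{equation}

\begin{theorem}\label{thm:main}
Let $M_1\in\ell^2(\mu)$, and let $L$ satisfy $CD_\Upsilon(\kappa,F)$, where $\kappa>0$ and $F:[0,\infty)\to[0,\infty)$ is convex with $F(0)=0$. Then
\[
\Ent(f)\leq\Phi\big(\cI(f)\big)
\]
for every $f\in\mathcal P_*(X)$ with $\cI(f)<\infty$.
\end{theorem}

\begin{proof}
Fix $\theta>1$ and $0<a<1<b$, and consider
\[
J(f)=\Ent(f)-\theta\,\Phi\big(\cI(f)\big)\quad\text{on}\quad K=\{f\in\mathcal P_*(X):a\leq f\leq b\}.
\]
Every sequence in $K$ has a pointwise convergent subsequence. Since $\pi$ and $c$ are summable, dominated convergence shows that the limit lies in $K$ and that $\Ent$ and $\cI$ pass to the limit. Hence $J$ attains its maximum at some $f\in K$.

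We claim that $f\equiv1$. Suppose not. Then $I:=\cI(f)>0$, and we put
\[
u=\log f,\qquad w=Lu+\frac{Lf}{f},\qquad h=u+\theta\,\Phi'(I)\,w .
\]
Take two points with $f(x)>f(y)$, and move mass from $x$ to $y$ by setting
\[
f_\varepsilon=f+\varepsilon\Big(\frac{\mathbf 1_{\{y\}}}{\pi(y)}-\frac{\mathbf 1_{\{x\}}}{\pi(x)}\Big).
\]
As $f(x)>a$ and $f(y)<b$, we have $f_\varepsilon\in K$ for small $\varepsilon\geq0$. The derivative
\[
\partial_s\big[(s-t)(\log s-\log t)\big]=-(\log t-\log s)-\frac{t-s}{s}
\]
is bounded on $[a,b]^2$ and $c$ is summable, so $\cI(f_\varepsilon)$ may be differentiated term by term. The right derivatives at $\varepsilon=0$ are
\[
\frac{\mathrm{d}}{\mathrm{d}\varepsilon}\Ent(f_\varepsilon)=u(y)-u(x),\qquad
\frac{\mathrm{d}}{\mathrm{d}\varepsilon}\cI(f_\varepsilon)=w(x)-w(y).
\]
Thus $J(f_\varepsilon)$ has right derivative $h(y)-h(x)$, which cannot be positive. This shows that
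\[
\big(f(y)-f(x)\big)\big(h(y)-h(x)\big)\geq0\qquad\text{for all }x,y\in X.
\]
Summing against $c(x,y)$ and using Lemma \ref{lem:integrated} and \eqref{eq:ODE}, we obtain
\[
0\leq\cE(f,h)=I+\theta\,\Phi'(I)\,\cE(f,w)\leq I-\theta I<0,
\]
a contradiction. So $f\equiv1$, and $J\leq J(1)=0$ on $K$. Letting $\theta\downarrow1$ proves the theorem for all densities with bounded logarithm.

For a general $f$, let $f_N=\min\{\max\{f,1/N\},N\}$ and $m_N=\int_Xf_N\dd\mu$. Then $m_N\to1$, because $f_N\leq f+1$. Truncation increases neither $|f(y)-f(x)|$ nor $|\log f(y)-\log f(x)|$, whence $\cI(f_N/m_N)\leq\cI(f)/m_N$. Since $s\log s$ is bounded below, Fatou's lemma gives
\[
\Ent(f)\leq\liminf_{N\to\infty}\Ent(f_N/m_N)\leq\lim_{N\to\infty}\Phi\big(\cI(f)/m_N\big)=\Phi\big(\cI(f)\big).\qedhere
\]
\end{proof}

\begin{remark}
The function $\Phi$ is the one suggested by the semigroup method. Along the semigroup, Weber obtains $\frac{\mathrm d}{\mathrm dt}\Ent=-\cI$ and $\frac{\mathrm d}{\mathrm dt}\cI\leq-2\kappa\cI-2F(\cI)$, and separating variables leads to \eqref{eq:ODE}. What the proof above removes is the analysis behind that computation: the semigroup and its stochastic completeness, the two time derivatives under an infinite sum, and the convergence to equilibrium. Our variation changes only two values of $f$, so unbounded rates cause no difficulty.
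\end{remark}

We now recover Weber's theorem. His remaining hypotheses, namely $M_2\in\ell^1(\mu)$ and positive recurrence, are not needed in the proof and are omitted.

\begin{corollary}[{\cite[Theorem 3.3]{We}}]\label{cor:Weber}
Let $M_1\in\ell^2(\mu)$, and let $L$ satisfy $CD_\Upsilon(\kappa,F)$ with $\kappa>0$. Suppose that $F$ is a convex $CD$-function, of class $C^1$ on $(0,\infty)$, and that there is $\delta>0$ with $rF'(r)\geq(1+\delta)F(r)$ for all $r>0$. Write $G$ for the inverse of $r\mapsto F(r)/r$. Then every $f\in\mathcal P_*(X)$ with $0<\cI(f)<\infty$ satisfies
\begin{equation}\label{eq:Weber}
\Ent(f)\leq\int_0^\infty G\bigg(\frac{\kappa}{e^{2\delta\kappa t}\big(1+\frac{\kappa\cI(f)}{F(\cI(f))}\big)-1}\bigg)\dd t .
\end{equation}
\end{corollary}

\begin{proof}
Let $I=\cI(f)$ and $\varphi(r)=F(r)/r>0$. The assumption reads $r\varphi'(r)\geq\delta\varphi(r)$. Hence $\varphi(r)/r^\delta$ is non-decreasing, and $\varphi$ is an increasing bijection of $(0,\infty)$. In \eqref{eq:Weber} we substitute
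\[
t=\tau(r):=\frac1{2\delta\kappa}\log\frac{1+\kappa/\varphi(r)}{1+\kappa/\varphi(I)},
\]
which is a decreasing $C^1$ bijection from $(0,I]$ onto $[0,\infty)$. The integrand becomes $G(\varphi(r))=r$, so the integral equals
\begin{equation}\label{eq:compare}
\int_0^I -r\,\tau'(r)\dd r=\int_0^I\frac{r\varphi'(r)}{\delta\varphi(r)}\cdot\frac{\mathrm{d}r}{2(\kappa+\varphi(r))}\geq\Phi(I).
\end{equation}
Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{remark}
Equality holds in \eqref{eq:compare} exactly when $F$ is a multiple of $r^{1+\delta}$ on $[0,I]$. In all other cases Theorem \ref{thm:main} is strictly sharper than \eqref{eq:Weber}. It is pointed out in \cite[Remark 3.4]{We} and the lines following it that the right-hand side of \eqref{eq:Weber} may be infinite, and that its concavity in $\cI(f)$ is unclear. By contrast, $\Phi$ is always concave and satisfies $\Phi(r)\leq r/(2\kappa)$. Thus every convex $F$ yields an entropy-information inequality in the sense of \cite[Definition 3.1]{We}.
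\end{remark}

\begin{example}
For $F(r)=r^2/n$ we find $\Phi(r)=\frac n2\log\big(1+\frac r{\kappa n}\big)$, which gives \eqref{eq:log}. For $F=0$ we find $\Phi(r)=r/(2\kappa)$, which gives the modified logarithmic Sobolev inequality of \cite[Corollary 3.5]{WZ}.
\end{example}

\end{document}
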